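\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,slashed,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{\textbf{Cancellation of transcendentals in quenched QED}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Feynman graphs of the $L$-loop beta function of quenched quantum electrodynamics produce zeta values of weight up to $2L-3$. Their sum is nevertheless rational through four loops and contains only $\zeta(3)$ at five. We show that this cancellation persists to all orders: the $L$-loop coefficient has weight at most $2L-7$ for every $L\geq5$. The same argument gives rationality at three and four loops without evaluating a single graph. The reason is that the massless fermion loop with six or more photons, summed over all orderings and evaluated on self-dual dipole fields, is an explicit rational function of the positions of the dipoles. Together with Crewther's non-renormalisation theorem, this expresses the $L$-loop coefficient through lower coefficients and integrals over only $L-3$ points.
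\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

The quenched beta function of QED collects the photon propagator graphs with exactly one fermion loop. Its coefficients do not depend on the renormalisation scheme \cite{JWB}. With $a=e^2/16\pi^2$ it begins
\begin{equation}\label{eq_known}
\sum_{L\geq1}\beta_La^L=\frac43a+4a^2-2a^3-46a^4+\Big(\frac{4157}{6}+128\zeta(3)\Big)a^5+\dotsb,
\end{equation}
see \cite{Rosner,GKLS,BCK}. Individual graphs contain $\zeta(3)$ at three loops and $\zeta(5)$ at four, that is, numbers of weight $2L-3$. Their disappearance from the sum has called for an explanation since Rosner's calculation of 1966.

Broadhurst, Delbourgo and Kreimer proposed one based on knot theory \cite{BDK}, and Broadhurst traced the four-loop cancellations to the Dirac traces in $d$ dimensions \cite{Broadhurst}. The expectation that all $\beta_L$ are rational was refuted at five loops, where $\zeta(3)$ survives but all higher weights cancel \cite{BCK}. A connection with conformal symmetry was discussed in \cite{Kataev}. Much is known about the absence of \emph{even} zeta values, see \cite{VKKL} and references therein, and the full QED beta function has recently been computed at six loops \cite{LLYZ}. We know of no earlier all-order result on the cancellation of the highest weights.

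This problem also motivated Golz's study of the parametric integrand of QED \cite{Golz1}, which led to the summation of its Dirac traces into Dodgson polynomials in \cite{Golz2}. Those identities simplify one graph at a time. Here we sum over all orderings of the photons along the fermion loop first, and then the integration over that loop can be done once and for all (theorem \ref{theo_loop}). To state the consequence, define numbers $C_k$ by
\begin{equation}\label{eq_C}
\Big(\sum_{k\geq0}C_ka^k\Big)\Big(\sum_{L\geq1}\beta_La^{L-1}\Big)=\beta_1 .
\end{equation}
Our main result, theorem \ref{theo_main}, is that for all $L\geq3$
\begin{equation}\label{eq_main}
\beta_L=\frac{12}{L-1}\,C_{L-2}+\lim_{s\to0}\int\prod_{j=3}^{L-1}\frac{\rd^4y_j}{\pi^2}\;R_L\prod_{i<j}|y_i-y_j|^{2s}\,\bigg|_{|y_1-y_2|=1}.
\end{equation}
Here $R_L$ is an explicitly defined Laurent polynomial over $\QQ$ in the squared distances between $L-1$ points, and the integral is defined by analytic continuation in the exponents. The first term involves only $\beta_1,\dotsc,\beta_{L-1}$. The second has $L-3$ integration points, whereas the usual calculation needs propagator integrals with $L-1$ loops. It follows that
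\[
\beta_3,\beta_4\in\QQ,\qquad\text{and $\beta_L$ has weight at most $2L-7$ for all $L\geq5$.}
\]
Weight is defined in section \ref{sec_weights}. By eq.~\eqref{eq_known} the bound is attained at five loops.

Several ingredients have a history. Our treatment of the photon is the abelian case of the expansion around the self-dual sector of Chalmers and Siegel \cite{CS}. Self-dual fields were applied to the two-loop beta function in \cite{DGS}, where the role of fermionic zero modes was pointed out, and to the one-loop beta function in \cite{BC}. Propagators in instanton fields have long been known to be rational \cite{BCCL}. The formula of section \ref{sec_loop} is a position space version of the MHV rules \cite{CSW}, modelled on the twistor rules for correlators in $\mathcal N=4$ Yang--Mills theory \cite{Chicherin,CCM}. That it needs no extra term from the loop integration is an off-shell counterpart of Mahlon's vanishing theorem for photon amplitudes \cite{Mahlon}. We prove the formula directly and use none of these results. What we do take from the literature on renormalisation is listed in section \ref{sec_reg}.

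\paragraph{Generalisations and extensions.}
Our formula for the loop does not cover two or four photons, so graphs with several fermion loops need further ideas. The same holds for non-abelian theories, since the proof uses that photon insertions exponentiate. We also do not claim that all $\beta_L$ are multiple zeta values. The bound holds whatever periods occur.

\subsection{Spinors and dipoles}

We work in euclidean space. To $x\in\RR^4$ attach the spinors
\[
z=(z^0,z^1)=(x_1+ix_2,\,x_3+ix_4),\qquad \tilde z=(-\overline{z^1},\overline{z^0}).
\]
The bracket $\br{\sigma\tau}=\sigma^0\tau^1-\sigma^1\tau^0$ satisfies the Schouten identity $\br{\lambda\sigma}\br{uv}-\br{\lambda u}\br{\sigma v}+\br{\lambda v}\br{\sigma u}=0$. For points $p,q$ we write
\[
u_{pq}=z_q-z_p,\qquad X_{pq}=|p-q|^2=\br{u_{pq}\tilde u_{pq}}.
\]
In algebraic arguments $z$ and $\tilde z$ are independent variables. The group $SL_2$ acting on the pair $(z,\tilde z)$ preserves all $X_{pq}$, and its subgroup $SU(2)$ consists of rotations. With $\partial_\sigma=\sigma^\alpha\partial/\partial z^\alpha$ and $\tilde\partial_\sigma=\sigma^\alpha\partial/\partial\tilde z^\alpha$ one has
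\begin{equation}\label{eq_box}
\partial_\sigma\tilde\partial_\tau-\tilde\partial_\sigma\partial_\tau=\tfrac14\br{\sigma\tau}\Box .
\end{equation}

The covariant derivative is $\nabla=\partial+\cA$ with $\cA=iA$, and the Maxwell action is $\frac1{4e^2}\int F\cdot F$, where $F=\rd A$ and $F\cdot F'=F_{\mu\nu}F'_{\mu\nu}$. We put $F^\pm=\frac12(F\pm *F)$. The quadratic form $\cF(\sigma)=\partial_\sigma\tilde\cA_\sigma-\tilde\partial_\sigma\cA_\sigma$ encodes $iF^-$.

The \emph{dipole} with centre $y$ and polarisation $\lambda$ is the divergence-free field
\[
\cA_\sigma(x)=\br{\lambda\sigma}\,\partial_\lambda X_{xy}^{-1},\qquad \tilde\cA_\sigma(x)=\br{\lambda\sigma}\,\tilde\partial_\lambda X_{xy}^{-1}.
\]
By eq.~\eqref{eq_box} it has $\cF(\sigma)=\pi^2f(\sigma)\delta(x-y)$ with $f(\sigma)=\br{\lambda\sigma}^2$. It is thus self-dual away from $y$. It depends linearly on $f$, which may therefore be any quadratic form. Direct differentiation and the Schouten identity give
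\begin{equation}\label{eq_frame}
\cA_\sigma=\partial_\sigma h(x,\sigma),\quad\tilde\cA_\sigma=\tilde\partial_\sigma h(x,\sigma),\qquad\text{where}\quad h(x,\sigma)=\frac{\br{\lambda\sigma}\br{\lambda u_{yx}}}{\br{\sigma u_{yx}}X_{xy}} .
\end{equation}
Note that $h$ is homogeneous of degree zero in $\sigma$.

The free photon satisfies $\br{\cF(x;\sigma)\cF(x';\tau)}=-\frac{e^2}{8}\br{\sigma\tau}^2\delta(x-x')$, again by eq.~\eqref{eq_box}. A decaying divergence-free field is determined by $\cF$. Hence the Landau gauge photon is a superposition of dipoles whose polarisations are white noise:
\begin{equation}\label{eq_noise}
\br{f(y;\sigma)f(y';\tau)}=-\frac{2a}{\pi^2}\br{\sigma\tau}^2\delta(y-y').
\end{equation}

Let $\Gamma^{(m)}(\cA^1,\dotsc,\cA^m)$ be the coefficient of $t_1\dotsm t_m$ in $-\log\det\slashed\nabla$ for $\cA=\sum t_j\cA^j$. This is the massless fermion loop summed over all orderings of its $m$ photons. For $m\geq5$ it is gauge invariant and converges absolutely, also for dipoles. Reversing the loop exchanges the two chiralities. So for even $m$ it is twice the corresponding coefficient for the Weyl operator
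\[
\cD\psi=(\nabla_\alpha\psi^\alpha,\ \tilde\nabla_\alpha\psi^\alpha).
\]
The inverse of the free operator $\cD_0$ has the columns $u_{x'x}/(\pi^2X_{xx'}^2)$ and $\tilde u_{x'x}/(\pi^2X_{xx'}^2)$.

\subsection{Regularisation and the anomaly}\label{sec_reg}

Consider a graph in position space whose edges carry kernels $p(x)|x|^{-2\nu}$. Here $p$ is a homogeneous polynomial, and $\nu$ is an integer minus a linear form in some complex regulators. The \emph{order} of an edge is the order of its singularity when the regulators vanish. Subgraphs will always contain all edges between their vertices. For a subgraph $\delta$ with $k$ vertices let $\omega(\delta)$ be the sum of its orders minus $4(k-1)$, and let $\ell_\delta$ be the sum of its linear forms. We call $\delta$ \emph{singular} if it is 2-connected and $\omega(\delta)\geq0$. In all our graphs $\ell_\delta\neq0$ for singular $\delta$. We use the following standard facts on analytic regularisation \cite{Speer,Smirnov}, the last being the extension theorem for homogeneous distributions \cite[sec.~3.2]{Hormander}.

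\begin{itemize}
\item[(S1)] The amplitude is a distribution in the vertices, meromorphic in the regulators. Near the origin its poles lie on the hyperplanes $\ell_\delta=0$ with $\delta$ singular.
\item[(S2)] Fix a generic point of such a hyperplane and a configuration of the vertices. Suppose a subgraph $\delta'$ contains all singular subgraphs of this hyperplane that are collapsed to a point in the configuration. Then the polar part of the amplitude is locally obtained by inserting the polar part of $\delta'$.
\item[(S3)] If the polar part of a homogeneous sum of amplitudes is supported on the total diagonal, the pole is simple. Its residue is a derivative of order $\omega$ of the delta function of that diagonal.
\end{itemize}

These are statements about short distances. Massless QED graphs smeared with test fields have no infrared divergences for small regulators.

We also use two facts about the axial current $J^5_\mu=\bar\psi\gamma_\mu\gamma_5\psi$, where $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$ and vector currents are conserved.

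\begin{itemize}
\item[(A1)] The one-loop triangle satisfies $\partial_\mu\br{J_\mu^5}=-\frac1{8\pi^2}F\cdot *F$ \cite{AB}.
\item[(A2)] In massless quenched QED the correlator of one axial and two vector currents has no radiative corrections: for each $k\geq1$ the graphs with one fermion loop and $k$ internal photons sum to zero \cite{Schreier,Crewther,ACGJ,BJ}.
\end{itemize}

Fact (A2) is the conformal non-renormalisation theorem behind Crewther's relation; see \cite{EF,MM} for discussion and explicit checks. It is used only in theorem \ref{theo_second}.

\subsection{Weights}\label{sec_weights}

Let $\cP_k$ be the $\QQ$-span of the numbers $\pi^{-r}\int_\Omega\varphi$ with $r\geq0$. Here the domain $\Omega\subset\RR^d$ and the function $\varphi$ are semi-algebraic over $\QQ$, the integral converges absolutely, and $d\leq k+r$. These are periods in the sense of \cite{KZ}, and we say that they have \emph{weight at most $k$}. Clearly $\cP_k\cP_l\subset\cP_{k+l}$, and multiple zeta values of weight $k$ lie in $\cP_k$. As always, the strictness of the filtration, for example $\zeta(5)\notin\cP_4$, is a case of the period conjecture. Nothing below depends on it.

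\section{The fermion loop revisited}\label{sec_loop}

\subsection{Path and cycle sums}

Fix dipoles $\cA^j$ with distinct centres $y_1,\dotsc,y_m$, which we call \emph{sources}. Let $\lambda_j$ be their polarisations and $h_j$ the functions from eq.~\eqref{eq_frame}. Put $\cA=\sum t_j\cA^j$ with commuting variables that satisfy $t_j^2=0$. Define edge and vertex factors
\begin{align*}
E(p,q)&=\frac1{X_{pq}}\exp\sum_{y_j\neq p,q}t_j\big(h_j(p,u_{pq})-h_j(q,u_{pq})\big),\\
V(p,y_j,q)&=t_j\,\frac{\br{\lambda_ju_{py_j}}^2}{\br{u_{py_j}u_{y_jq}}}.
\end{align*}

\begin{definition}
For points $x,x'$ and an auxiliary spinor $\iota$ the \emph{path sum} is
\[
\Phi_\iota(x,x')=\sum_{k\geq0}\ \sum_{p_1,\dotsc,p_k}\frac{u_{p_kp_{k+1}}}{\br{\iota\,u_{p_0p_1}}}\prod_{i=0}^kE(p_i,p_{i+1})\prod_{i=1}^kV(p_{i-1},p_i,p_{i+1}),
\]
where $p_0=x'$, $p_{k+1}=x$, and $p_1,\dotsc,p_k$ are distinct sources. The \emph{cycle sum} $W_m$ is the coefficient of $t_1\dotsm t_m$ in
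\[
\sum_{k\geq3}\ \sum_{(p_1,\dotsc,p_k)}\ \prod_{i\in\mathbb Z/k}E(p_i,p_{i+1})\,V(p_{i-1},p_i,p_{i+1}),
\]
where each oriented cycle of distinct sources is counted once.
\end{definition}

In any term of the expansion in the $t_j$, a source occurs at most once. It is either a vertex of the path or cycle, or it is \emph{attached} to one edge through the exponential.

\subsection{The summation theorem}

\begin{theorem}\label{theo_loop}
Let $m\geq6$ be even. Then $W_m$ is a polynomial over $\QQ$ in the $z_j$, $\tilde z_j$, $\lambda_j$ and $X_{y_iy_j}^{-1}$, and
\[
\Gamma^{(m)}(\cA^1,\dotsc,\cA^m)=2W_m .
\]
\end{theorem}

We first remove the unwanted denominators and then identify the path sum with the fermion propagator.

\begin{lemma}\label{lemma_poles}
Neither $\Phi_\iota$ nor $W_m$, for $m\geq6$, has a pole along a divisor $\br{u_{pq}u_{pr}}=0$.
\end{lemma}

\begin{proof}
The polynomial $\theta=\br{u_{pq}u_{pr}}$ is irreducible and depends only on the set $\{p,q,r\}$, up to sign. It occurs as a denominator when one of the three points is attached to the edge joining the other two, or when the three are consecutive. Unless they form a 3-cycle, it occurs at most once in each term.

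Compare a path or cycle in which the source $r=y_j$ is attached to the edge $(p,q)$ with the one in which it is inserted between $p$ and $q$. Put $u=u_{pq}$. On $\theta=0$ we have $u_{pr}=\tau u$ and $u_{rq}=(1-\tau)u$ for some $\tau$, and hence $X_{pq}=X_{pr}/\tau+X_{rq}/(1-\tau)$. In the first case the coefficient of $t_j/\theta$ contains the factor
\[
\frac{\br{\lambda_ju}^2}{X_{pq}}\Big(\frac{\tau}{X_{pr}}+\frac{1-\tau}{X_{rq}}\Big)=\frac{\tau(1-\tau)\br{\lambda_ju}^2}{X_{pr}X_{rq}} .
\]
In the second case the new vertex gives $-\tau^2\br{\lambda_ju}^2$ and the two edges give $1/(X_{pr}X_{rq})$. The factor at $p$ has degree $-1$ in the outgoing spinor and the factor at $q$ has degree $1$ in the incoming one. This also holds at the ends of a path. Together they supply $(1-\tau)/\tau$. Finally, the exponents of the two new edges add up to that of $(p,q)$. So the two residues cancel.

There remain the 3-cycles on $\{p,q,r\}$, whose vertices give $\theta^{-3}$. Each of the other $m-3\geq3$ sources contributes a sum over the three edges. On $\theta=0$ this sum telescopes to zero, so there is no pole.
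\end{proof}

Let a prime on a derivative refer to $x'$, and define
\[
\psi(x,x')=-\big(\tilde\partial'_\iota-\tilde\cA_\iota(x')\big)\Phi_\iota(x,x').
\]
Only the first edge depends on $\tilde z'$. With $u=u_{x'q}$ the Schouten identity gives
\begin{equation}\label{eq_start}
-\frac{\big(\tilde\partial'_\iota-\tilde\cA_\iota(x')\big)E(x',q)}{\br{\iota u}}=N\,E(x',q),\qquad
N=\frac1{X_{x'q}}-\sum_{y_j\neq q}t_j\frac{\br{\lambda_ju_{y_jx'}}^2}{\br{u\,u_{y_jx'}}X_{x'y_j}^2}.
\end{equation}
If $q=y_j$ is a source, this and similar identities hold after multiplication by the factor $t_j$ of its vertex. We see that $\psi$ does not depend on $\iota$. With lemma \ref{lemma_poles} it follows that the only denominators of $\psi$ are squared distances. Write $\psi_I$ for its coefficient of $\prod_{j\in I}t_j$.

\begin{lemma}\label{lemma_prop}
The function $\pi^{-2}\psi$ is the first column of the perturbation series of $\cD^{-1}(x,x')$. For $|I|\geq4$, the value $\psi_I(x,x)$ at a generic point is given by the paths with $k\geq2$ alone.
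\end{lemma}

\begin{proof}
As a function of $x$, each path in $\Phi_\iota$ has the form
\[
\frac{u}{X_{px}}\,\varphi(u)\exp\Big(-\sum t_jh_j(x,u)\Big),\qquad u=u_{px},
\]
where $p$ is the point before $x$ and $\varphi$ is homogeneous of degree $-1$. We have $\partial_uX_{px}=X_{px}$ and $\tilde\partial_uX_{px}=0$. By Euler's identity and eq.~\eqref{eq_frame}, this expression is annihilated by $\cD$. Hence $\cD\psi=0$ away from $x'$ and the sources. Also $\psi_\emptyset=u_{x'x}/X_{xx'}^2$.

Now let $I\neq\emptyset$. Since $\psi_I$ has only squared distances as denominators, it suffices to bound it along generic rays, and there we may go term by term.

Let $x\to y_j$ at distance $r$. If $y_j$ is the last source of the path, the last edge gives $r^{-2}$. If it is the one before, the last vertex gives $r^{-1}$. If it is attached or occurs in $N$, the corresponding factor is $O(r^{-2})$. Nothing else can blow up, so $\psi_I=O(r^{-2})$.

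Let $x\to x'$ at distance $r$. Paths with $k\geq2$ are regular. For $k=0$ and $k=1$ the total exponent is $O(r)$. For $k=0$ the prefactor is $O(r^{-3})$, or $O(r^{-2})$ if one source occurs in $N$. For $k=1$ it is $O(r^{-1})$ and uses at most two sources. In both cases the term is $O(r^{|I|-3})$, which proves the second claim. Finally, every term tends to zero as $x\to\infty$.

These singularities are too weak to produce delta functions. So the equation $\cD_0\psi_I=-\sum_{j\in I}\cA^j\psi_{I\setminus j}$ holds for distributions on all of $\RR^4$, with $\cA^j$ acting as in $\cD$. By Liouville's theorem $\psi_I$ is obtained from the right-hand side by applying $\cD_0^{-1}$. This is the recursion of the perturbation series.
\end{proof}

\paragraph{Proof of Theorem \ref{theo_loop}.}
The first claim is lemma \ref{lemma_poles}. Each term of $W_m$ is invariant under $\tilde z\mapsto\tilde z+bz$ and under $(z,\tilde z)\mapsto(cz,\tilde z/c)$. Since its denominators are $SL_2$-invariant, $W_m$ is a highest weight vector of weight zero in a finite-dimensional representation. It is therefore invariant under $SL_2$.

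Put $x=y_m$ and $\lambda=\lambda_m$, and write $W_m=\lambda_\alpha\lambda_\beta B^{\alpha\beta}(x)$ with $B$ symmetric and $\lambda_\alpha u^\alpha=\br{\lambda u}$. Let $J(x)=\psi_I(x,x)$ for $I=\{1,\dotsc,m-1\}$. We claim that
\begin{equation}\label{eq_maxwell}
\tilde\partial_\beta B^{\alpha\beta}=-J^\alpha .
\end{equation}
Suppose first that $x$ is not on the cycle. It then enters through a sum over consecutive vertices $p,q,r$ of
\[
h_m(q,u_{qr})-h_m(q,u_{pq})=\frac{\br{\lambda v}^2}{X_{xq}}\,\frac{\br{u_{pq}u_{qr}}}{\br{u_{pq}v}\br{u_{qr}v}},\qquad v=u_{xq}.
\]
As $\tilde\partial_vX_{xq}=0$, such terms do not contribute to the left-hand side.

Suppose next that $x$ lies on the cycle between $p$ and $q$, and put $\iota=u_{px}$. The dependence on $\lambda$ is $\br{\lambda\iota}^2$, and $\tilde\partial_\iota E(p,x)=-\tilde\cA_\iota E(p,x)$ by eq.~\eqref{eq_frame}. So the contribution is
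\[
u_{px}^\alpha\,E(p,x)\,\frac{(\tilde\partial_\iota-\tilde\cA_\iota)E(x,q)}{\br{\iota u_{xq}}}
\]
times the remaining factors. By eq.~\eqref{eq_start} this is minus the term of $\psi$ for the path $x,q,\dotsc,p,x$. Cycles of length at least three correspond to paths with $k\geq2$, so lemma \ref{lemma_prop} gives eq.~\eqref{eq_maxwell}. The rotation $(z,\tilde z)\mapsto(\tilde z,-z)$ turns it into $\partial_\beta B^{\alpha\beta}=\tilde J^\alpha$, where $\tilde J$ is formed from the second column of the propagator.

The inspection made in lemma \ref{lemma_prop} shows that $B=O(r^{-2})$ at the sources and at infinity. The only new case is a 3-cycle containing both $x$ and the source it approaches. There the prefactor is $O(r^{-3})$, but each of the $m-3$ attached sources gives $O(r)$. We may therefore integrate by parts in the coefficient of $t_1\dotsm t_m$ in $\log\det\cD$:
\[
\frac1{\pi^2}\int\big(\cA^m_\alpha J^\alpha+\tilde\cA^m_\alpha\tilde J^\alpha\big)
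=\frac1{\pi^2}\int\big(\tilde\partial_\beta\cA^m_\alpha-\partial_\beta\tilde\cA^m_\alpha\big)B^{\alpha\beta}
=-\lambda_\alpha\lambda_\beta B^{\alpha\beta}(y_m).
\]
Multiplication by $-2$ gives the theorem.\qed

\section{Residue identities}

From now on $L\geq3$ and $n=L-1$ is the number of internal photons. We regularise the $j$-th photon by replacing $\delta(y_j-y_j')$ in eq.~\eqref{eq_noise} with the kernel of $(-\Box)^{-\epsilon_j}$,
\[
\rho_{\epsilon_j}(y_j-y'_j)=\frac{\Gamma(2-\epsilon_j)}{4^{\epsilon_j}\pi^2\Gamma(\epsilon_j)}\,|y_j-y_j'|^{2\epsilon_j-4}.
\]
We integrate over $y_j'$ but keep $y_j$ as a vertex. The photon $D_j(y_j)$ then consists of two \emph{dipole edges} of order three that meet at $y_j$. Its integral over $y_j$ is the Landau gauge propagator multiplied by $(p^2)^{-\epsilon_j}$.

Write $X_{ij}=|y_i-y_j|^2$ and $M=\binom n2$. With two more regulators $s,s'$ put
\[
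\mu=\Big(\prod_{i<j}X_{ij}^{s}\Big)\,\frac1M\sum_{i<j}X_{ij}^{s'},\qquad\ell=\sum_j\epsilon_j+Ms+s'.
\]
The factors of $\mu$ are regarded as edges of order zero. For smooth decaying fields $A,A'$ define
\[
T[G]=\frac1{2^nn!}\int\prod_j\rd^4y_j\;G\,\mu\;\Gamma^{(2L)}\big(iA,iA',D_1(y_1),\dotsc,D_n(y_n)\big).
\]
We call $G(y_1,\dotsc,y_n)$ \emph{admissible} if it is a symmetric test function. When $s=s'=0$ we also admit $G=1$ and $G=g(y_1)$, with $g$ a test function.

For $s=s'=0$, the form $T[1]$ is the quenched $L$-loop vacuum polarisation. It is homogeneous, proportional to $(q^2)^{-\ell}$ in momentum space. So $\beta_L$, the coefficient of its logarithm, is given by
\begin{equation}\label{eq_defbeta}
T[1]=\frac{a^n}{32\pi^2}\,\frac{\beta_L}{\ell}\int F\cdot F'+O(1)\qquad\text{as }\epsilon_1=\dotsb=\epsilon_n\to0 .
\end{equation}

\subsection{The first residue theorem}

We begin with the cancellation of subdivergences. It will allow us to trade the regulators $\epsilon_j$ for $s$.

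\begin{proposition}\label{prop_local}
For admissible $G$ the function $\ell\,T[G]$ is holomorphic at the origin. Its value there is
\begin{equation}\label{eq_local}
\frac{a^n}{32\pi^2}\int\rd^4x\;G(x,\dotsc,x)\big(\beta_L^+\,F^+\cdot F'^++\beta_L^-\,F^-\cdot F'^-\big),
\end{equation}
with constants that satisfy $\beta_L^++\beta_L^-=2\beta_L$.
\end{proposition}

\begin{proof}
Take a subgraph with $p$ vertices on the fermion loop, $q$ of the vertices $y_j$, $p-f$ fermion edges and $d$ dipole edges. Then
\begin{equation}\label{eq_count}
\omega=3(p-f)+3d-4(p+q-1)=4-3f-b-2c .
\end{equation}
Here $b=p-d$ counts the photon legs leaving its loop vertices and $c=2q-d$ counts those leaving its vertices $y_j$. So a singular subgraph consists of a non-empty set $S$ of complete photons together with one of the following:
\begin{itemize}
\item[(i)] an arc of the loop that carries just the ends of these photons, with $\omega=1$;
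\item[(ii)] such an arc with one further vertex in its interior, with $\omega=0$;
\item[(iii)] the whole loop, with $\omega=4-r$, where $r=2(L-|S|)$ is the number of other legs.
\end{itemize}
Its hyperplane determines $S$. Fix a generic point of one such hyperplane. By (S2) it suffices to study the subgraph formed by the whole loop and the photons in $S$, summed over all orderings. The other $r$ legs become smooth fields, and the remaining factors of $G\mu$ become a test function $G'$ of the $y_i$ with $i\in S$. After summing the terms of $\mu$ that belong to this hyperplane, $G'$ is symmetric, or else it depends on $y_1$ only. Either way, its first derivatives $\partial_{y_i}G'$ on the diagonal are constant multiples of the gradient of $g'(x)=G'(x,\dotsc,x)$.

By (S3) and rotational invariance, the residue of an arc of type (i) is the operator $g'\kappa\slashed\partial+\kappa'(\slashed\partial g')$, with $\kappa,\kappa'$ in the span of $1$ and $\gamma_5$. The arcs of type (ii) arise from it by inserting a field $\cA$ into one of its fermion edges. The sum of their residues is $g'\kappa''\slashed\cA$. For $\cA=\rd\chi$ these insertions telescope to the commutator of the original arc with $\chi$, which forces $\kappa''=\kappa$. As $\slashed\partial g'=[\slashed\nabla,g']$, the total residue has the form
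\[
K=\varphi\slashed\nabla+\slashed\nabla\varphi',
\]
where $\varphi,\varphi'$ are independent of $\cA$.

Away from the total diagonal of the subgraph, at most one of the arcs belonging to $S$ is collapsed in any given graph. There the polar part is the term of order $r$ in $\operatorname{Tr}(K\slashed\nabla^{-1})$. It vanishes: $\slashed\partial$ contracts an adjacent fermion edge, and the result cancels the term in which $\cA$ is taken from $K$.

The polar part is thus supported on the total diagonal. By (S3) the pole is simple, and its residue is a polynomial of degree $4-r$ in the momenta. By gauge invariance this polynomial is transverse in each of the $r$ legs. Their momenta are independent, because $G'$ absorbs momentum. Hence it vanishes whenever one of them does. For $r\geq4$ it is therefore zero, and all poles belonging to proper subsets $S$ are absent.

For $r=2$ the hyperplane is $\ell=0$. The polynomial is bilinear in the two momenta, so it contains no derivative of $G$. Gauge and rotational invariance then give the form \eqref{eq_local}. The constants are the same for all admissible $G$, because the residue is local and for equal $\epsilon_j$ we may symmetrise $G$. Finally $\int F^\pm\cdot F'^\pm=\frac12\int F\cdot F'$, so eq.~\eqref{eq_defbeta} gives the last claim.
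\end{proof}

The constant $\beta_L^+$ can be measured with self-dual external fields, to which theorem \ref{theo_loop} applies.

\begin{definition}\label{def_R}
Consider $W_{2L}$ with sources $y_1,y_1',\dotsc,y_n,y_n',w,w'$. Let $F,F'$ be the field strengths of the dipoles at $w,w'$.
\begin{enumerate}
\item Contract the polarisations at $y_j$ and $y_j'$ by $f_j(\sigma)f_j'(\tau)\mapsto\br{\sigma\tau}^2$. Average over the spheres $|y_j'-y_j|=r_j$ and take the constant term of the Laurent expansion in $r_1,\dotsc,r_n$. Call the result $\cR$.
\item Substitute $y_j=x+\varrho v_j$ with $\sum v_j=0$. Take the coefficient of $\varrho^{-4(n-1)}$ and average it over $O(4)$ acting on the $v_j$. Call the result $\cR_*$.
\item Choose $x,w,w'$ and the two polarisations with rational spinor components and with $F\cdot F'(x)\neq0$. Put
\[
R_L=\frac{64(-1)^n}{n!}\,\frac{\cR_*}{F\cdot F'(x)} .
\]
\end{enumerate}
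\end{definition}

Each step involves finitely many Taylor coefficients and averages of polynomials. So $R_L$, as a function of $n$ points that we again call $y_j$, is a symmetric element of $\QQ[X_{ij}^{\pm1}]$ of degree $-2(n-1)$.

Let $\Sigma$ be the ellipsoid $\sum_{i<j}X_{ij}=1$ in the space of $n$ points modulo translations. Define its measure by $\prod_{j\geq2}\rd^4(y_j-y_1)=\varrho^{4n-5}\rd\varrho\,\rd\sigma$, where $\varrho^2=\sum_{i<j} X_{ij}$. The integral
\[
P(s,s')=\int_\Sigma R_L\,\mu\,\rd\sigma
\]
converges for large $\operatorname{Re}s$ and continues meromorphically.

\begin{theorem}\label{theo_first}
The function $P$ is holomorphic at the origin, and
\[
\beta_L^+=\frac{P(0,0)}{2\pi^{2n-2}}=\lim_{s\to0}\int\prod_{j=3}^n\frac{\rd^4y_j}{\pi^2}\;R_L\prod_{i<j}X_{ij}^s\,\bigg|_{X_{12}=1}.
\]
\end{theorem}

\begin{proof}
Let $iA,iA'$ be dipoles smeared over small disjoint balls around $w,w'$. Let $G$ be a symmetric test function whose support keeps all $y_j$ away from these balls. We suppress the smearing, which can be removed at the end by continuity. We first show that, at $\epsilon_1=\dotsb=\epsilon_n=0$ and for large $\operatorname{Re}s$,
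\begin{equation}\label{eq_TR}
T[G]=\frac{2(-a)^n}{n!\,\pi^{2n}}\int\prod_j\rd^4y_j\;G\,\mu\,\cR .
\end{equation}

Suppose that the $y_j$ are distinct on the support of $G$. For $\frac12<\operatorname{Re}\epsilon_j<1$ all integrals converge by eq.~\eqref{eq_count}. By theorem \ref{theo_loop} we may then replace $\Gamma^{(2L)}$ by $2W_{2L}$, integrated against $\prod\rho_{\epsilon_j}(y_j-y_j')$. Split each $\rho_{\epsilon_j}$ with a radial cutoff into a part with small support and a smooth part, and continue to the origin.

As the $y_j$ are distinct, the only possible poles of the pieces are on the hyperplanes $\epsilon_j=0$. The total has none by proposition \ref{prop_local}, so it equals the sum of the constant terms of the pieces. A piece containing the smooth part of $\rho_{\epsilon_j}$ has a smooth $j$-th dipole edge and hence no pole in $\epsilon_j$. It also has the factor $1/\Gamma(\epsilon_j)$, so its constant term is zero. In the remaining piece $W_{2L}$ is an analytic function divided by powers of the $r_j^2$. The cut-off integral of $\rho_\epsilon\,r^{2k}$ tends to $1$ for $k=0$ and to $0$ for all other integers $k$. So this piece gives $\cR$.

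This proves eq.~\eqref{eq_TR} away from the diagonals. Increasing $s$ multiplies a distribution of finite order by a function that vanishes to high order on all diagonals. For large $\operatorname{Re}s$ the equation therefore holds for all our $G$.

Now take $G=g(x)\chi(\varrho^2)$, where $x$ is the barycentre of the $y_j$ and $\chi$ has small support. The integral in eq.~\eqref{eq_TR} becomes
\[
\int\rd^4x\,g(x)\int\rd\varrho\;\chi(\varrho^2)\,\varrho^{4n-5+2\ell}\int_\Sigma\cR(x+\varrho v)\,\mu(v)\,\rd\sigma .
\]
If $\chi$ vanishes near zero, this has no pole at $s=s'=0$, by proposition \ref{prop_local} and its proof. So the inner integral is holomorphic there for all $x$ and all small $\varrho>0$. It has a convergent Laurent expansion in $\varrho$, and hence each coefficient is holomorphic too. In particular $P$ is.

If instead $\chi=1$ near zero, only the coefficient of $\varrho^{-4(n-1)}$ produces a pole, with the factor $1/(2\ell)$. Since $F^-=0$ on the support of $g$, comparison with eq.~\eqref{eq_local} gives
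\[
\frac{a^n}{32\pi^2}\,\beta_L^+\,F\cdot F'(x)=\frac{(-a)^n}{n!\,\pi^{2n}}\int_\Sigma\cR_*\,\mu\,\rd\sigma\,\bigg|_{s=s'=0}.
\]
This is the first equality.

For the second, use the symmetry of $R_L$ to replace the sum in $\mu$ by $X_{12}^{s'}$. Then approach the origin along $s'=-Ms$. This line lies in no polar hyperplane of any monomial of $R_L$. On it the integrand is scale invariant, so $\Sigma$ may be replaced by the slice $X_{12}=1$. The direction of $y_2-y_1$ contributes $2\pi^2$.
\end{proof}

\subsection{The second residue theorem}

The constants $\beta_L^\pm$ differ because the function $G$ couples to only one chirality of the internal photons. We now show that the difference is known from lower orders.

\begin{theorem}\label{theo_second}
With $C_k$ as in eq.~\eqref{eq_C},
\[
\beta_L^+-\beta_L^-=-\frac{24}{L-1}\,C_{L-2}.
\]
\end{theorem}

Put $s=s'=0$ and $G=g(y_1)$. The photons $2,\dotsc,n$ are then ordinary ones. The first has the propagator
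\[
e^2(-\Box)^{-1}\rd^*(1-*)\,g\,\rd\,(-\Box)^{-1-\epsilon_1}.
\]
The term containing the Hodge star is odd under reflections. It is a propagator with one insertion of the action term
\[
\frac1{4e^2}\int g\,F\cdot *F=-\frac1{2e^2}\int\varepsilon_{\mu\nu\rho\sigma}v_\mu A_\nu\partial_\rho A_\sigma,\qquad v=\rd g .
\]
The right-hand side makes sense for any compactly supported one-form $v$. Let $U(v)$ be obtained from $T$ by giving the first photon this vertex. Then $U(\rd g)$ is the odd part of $T[g(y_1)]$. By proposition \ref{prop_local}, $\ell\,U(\rd g)$ is holomorphic at the origin with value
\begin{equation}\label{eq_odd}
\frac{a^n}{64\pi^2}\,(\beta_L^+-\beta_L^-)\int g\,F\cdot *F'.
\end{equation}

The two edges at the new vertex have orders two and three. So $\omega$ drops by one for subgraphs containing both. The singular subgraphs containing the first photon are now the arcs of type (i), with $\omega=0$, and the entire graph, with $\omega=1$.

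Let $S$ be a set of photons containing the first, and put $\ell_S=\sum_{j\in S}\epsilon_j$. By (S3) and parity, the sum of the singular arcs with the labelled photons $S$ has the residue $c_S\int v_\mu J^5_\mu$ on $\ell_S=0$, as a term of the effective action. Here $c_S$ is a function on that hyperplane. For a single photon the arc is
\[
-e^2\int\frac{\rd^4k}{(2\pi)^4}\,\frac{\varepsilon_{\mu\nu\rho\sigma}v_\mu k_\rho\,\gamma_\nu\slashed k\gamma_\sigma}{(k^2)^{3+\epsilon_1}} .
\]
Since $\varepsilon_{\mu\nu\rho\sigma}\gamma_\nu\gamma_\rho\gamma_\sigma=6\gamma_\mu\gamma_5$, its ultraviolet pole gives $c_{\{1\}}=-\frac32a$.

\begin{lemma}\label{lemma_c}
Each $c_S$ is holomorphic at the origin. Write its value there as $(k-1)!\,c_ka^k$, where $k=|S|$. Then $c_1=-\frac32$ and $\beta_L^+-\beta_L^-=16c_n/n$.
\end{lemma}

\begin{proof}
Let $S$ consist of all $n\geq2$ photons. Let $\Delta(v)$ be the one-loop triangle of $\int v_\mu J_\mu^5$ with $A$ and $A'$, gauge invariant in both fields. At a generic point of $\ell=0$, and away from the total diagonal, the polar part of $U(v)$ is $c_S\Delta(v)/(n!\,\ell)$ by (S2).

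The difference between the full polar part and this expression is local, of degree one in the momenta. It is gauge invariant in $A$ and $A'$ for \emph{arbitrary} $v$. As in proposition \ref{prop_local}, a non-zero polynomial with this property has degree at least two. So the difference is zero.

By (A1) we have $\Delta(\rd g)=\frac1{4\pi^2}\int g\,F\cdot *F'$. Both claims now follow from eq.~\eqref{eq_odd}. For smaller $S$ apply the same argument with fewer photons.
\end{proof}

\paragraph{Proof of Theorem \ref{theo_second}.}
Let $U'$ be the sum of graphs defining $n!\,U(v)$, but with $A,A'$ replaced by a single vertex $\int v'_\mu J^5_\mu$. We take $v$ and $v'$ with disjoint supports, and $n\geq2$.

The poles belonging to sets $S$ without the first photon cancel as in proposition \ref{prop_local}. The argument for arcs is unchanged for an axial field, because chirality is conserved along the fermion line. For the whole loop the only new case is $r=3$. There the residue has degree one and is transverse in two vector legs, so it vanishes.

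If $S$ contains the first photon, only the arcs can collapse, since the supports are disjoint. The pole is simple with residue $c_S\Pi_{S^c}$. Here $\Pi_{S^c}$ is the two-point function of the axial current, smeared with $v$ and $v'$, with the remaining labelled photons. It is holomorphic at the origin by the argument for arcs. At separated points the axial and vector two-point functions agree up to normalisation. Moreover, the vector one is proportional to the coefficient of the logarithm in the vacuum polarisation. So the value of $\Pi_{S^c}$ at the origin is
\[
(n-k)!\,\beta_{n-k+1}\,a^{n-k}\,\Pi_0/\beta_1,\qquad k=|S|,
\]
where $\Pi_0$ is the one-loop value. We choose $v,v'$ so that $\Pi_0\neq0$.

Extend each $c_S$ holomorphically off its hyperplane. Then
\[
U'-\sum_{S\ni1}\frac{c_S\,\Pi_{S^c}}{\ell_S}
\]
is holomorphic at the origin. Now set $\epsilon_2=\dotsb=\epsilon_n=0$. Then $U'$ is the correlator of one axial and two vector currents with $n-1\geq1$ internal photons, its vector legs being joined by the first photon. It vanishes by (A2). The residue of the sum at $\epsilon_1=0$ must therefore vanish as well. There are $\binom{n-1}{k-1}$ sets $S$ of size $k$, so this means
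\[
\sum_{k=1}^nc_k\,\beta_{n-k+1}=0\qquad\text{for all }n\geq2 .
\]
By eq.~\eqref{eq_C} we get $c_n=c_1C_{n-1}$, and lemma \ref{lemma_c} finishes the proof.\qed

\section{Application to the beta function}

\subsection{The weight bound}

\begin{theorem}\label{theo_main}
Equation \eqref{eq_main} holds for all $L\geq3$, with $R_L$ from definition \ref{def_R}. The coefficients $\beta_3$ and $\beta_4$ are rational, and
\[
\beta_L\in\cP_{2L-7}\qquad\text{for all }L\geq5 .
\]
\end{theorem}

We need to know that regularisation does not raise the weight. The following lemma adds a count of dimensions to the fact that such Laurent coefficients are periods \cite{BB}.

\begin{lemma}\label{lemma_const}
Let $Y\subset\RR^{d+1}$ be an ellipsoid, and let $\Omega\subset Y$ be given by polynomial inequalities. Let $\eta$ be a regular algebraic $d$-form on $Y$, and let $H$ be a polynomial that is non-negative on $\Omega$ and not identically zero on $Y$. Suppose that all of these are defined over $\QQ$. Then for every integer $K\geq0$ the constant term at $s=0$ of $\int_\Omega H^{s-K}\eta$ lies in $\cP_d$.
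\end{lemma}

\begin{proof}
Resolve $H$ and the boundary of $\Omega$ to normal crossings \cite{Hironaka}. Take finitely many algebraic charts and a semi-algebraic partition of unity that is differentiable to sufficiently high order. The integral becomes a finite sum of terms
\[
\int_{[0,1]^d}\varphi(t)\,u(t)^s\prod_it_i^{k_i(s-K)}\,\rd^dt .
\]
Here the $k_i\geq0$ are integers, $\varphi$ is semi-algebraic and sufficiently differentiable, and $u$ is positive, analytic and algebraic.

Apply Taylor's formula with remainder to $\varphi u^s$ in each variable with $k_i>0$. Integrating a Taylor monomial removes one variable and gives a rational function of $s$ with at most a simple pole at zero. So a term with a pole of order $j$ multiplies an integral over at most $d-j$ variables, which converges near $s=0$. The constant term needs at most $j$ derivatives of that integral with respect to $s$. These insert at most $j$ logarithms of semi-algebraic functions. Each logarithm costs one more variable, through $\log u=\int_1^u\rd t/t$. The total number of variables is at most $d$.
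\end{proof}

\paragraph{Proof of Theorem \ref{theo_main}.}
Proposition \ref{prop_local} and theorem \ref{theo_second} give
\[
\beta_L=\beta_L^+-\tfrac12(\beta_L^+-\beta_L^-)=\beta_L^++\frac{12}{L-1}C_{L-2}.
\]
With theorem \ref{theo_first} this is eq.~\eqref{eq_main}. We start from $\beta_1=\frac43$ and $\beta_2=4$.

For $L=3$ there is no integration, so $\beta_3^+$ is rational. For $L=4$ each monomial of $R_4$ gives
\[
\int\frac{\rd^4y_3}{\pi^2}\,\frac1{X_{13}^{\nu_1}X_{23}^{\nu_2}}=\prod_{i=1}^3\frac{\Gamma(2-\nu_i)}{\Gamma(\nu_i)},\qquad\nu_1,\nu_2\in\mathbb Z-s,\quad\nu_3=4-\nu_1-\nu_2 .
\]
At $s=0$ the $i$-th factor has a pole if $\nu_i\geq2$ and a zero if $\nu_i\leq0$. Two poles force a zero, so the product has at most a simple pole. It is a rational function of $s$ over $\QQ$ times
\[
\frac{\Gamma(1+s)^2\,\Gamma(1-2s)}{\Gamma(1-s)^2\,\Gamma(1+2s)}=1+O(s^3).
\]
Hence its constant term is rational, and so are $\beta_4^+$ and $\beta_4$.

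Now let $L\geq5$, so that $n\geq4$. The integrand of $P(s,0)$ is invariant under rotations. Rotate $y_2-y_1$ onto a half-line, $y_3-y_1$ into a half-plane and $y_4-y_1$ into a three-dimensional half-space. This gives the factor $2\pi^2\cdot4\pi\cdot2\pi$ and a polynomial Jacobian. What remains is an integral as in lemma \ref{lemma_const}, with $H=\prod X_{ij}$ and $d=4(n-1)-6-1=4n-11$. Theorem \ref{theo_first} then gives
\[
\beta_L^+\in\pi^{-(2n-6)}\,\cP_{4n-11}\subset\cP_{2n-5}=\cP_{2L-7}.
\]
Finally, $C_{L-2}$ is a rational linear combination of products $\prod_i\beta_{L_i}$ with $\sum_i(L_i-1)=L-2$. By induction, each factor is rational or has weight at most $2(L_i-1)-5$. So $C_{L-2}$ is rational or has weight at most $2L-9$.\qed

\subsection{Examples}

\subsubsection{Up to five loops}

Table \ref{tab_values} shows how the known coefficients \eqref{eq_known} split according to eq.~\eqref{eq_main}. The last column is inferred from those coefficients; we have not evaluated the integrals independently.

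\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$L$ & integration points & $\beta_L$ & $C_{L-2}$ & $\beta_L^+$\\\hline
$3$ & $0$ & $-2$ & $-3$ & $16$\\
$4$ & $1$ & $-46$ & $\frac{21}{2}$ & $-88$\\
$5$ & $2$ & $\frac{4157}{6}+128\zeta(3)$ & $-\frac32$ & $\frac{2092}{3}+128\zeta(3)$\\\hline
\end{tabular}
\caption{The terms of eq.~\eqref{eq_main} at low loop order.}
\label{tab_values}
\end{table}

At five loops the points $y_1,\dotsc,y_4$ span a tetrahedron. The integrals are then those of the wheel with three spokes, with general integer exponents. This is the first graph whose period, $6\zeta(3)$, is irrational. It explains why $\zeta(3)$ can appear at exactly this order.

Theorem \ref{theo_second} can be checked separately. The series $\sum c_ka^k$ describes the mixing of $F\cdot *F$ with $\partial_\mu J_\mu^5$. It corresponds to the anomalous dimension $-12a^2(1-3a+\dotsb)$ of the singlet axial current at first order in the number of fermion loops, in agreement with \cite{Larin}.

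\subsubsection{Six loops}

For $L=6$ the integral in eq.~\eqref{eq_main} runs over three points, and $\beta_6$ has weight at most five. The authors of \cite{LLYZ} report weight seven for the full six-loop beta function. By theorem \ref{theo_main} and the period conjecture, all constants of weight six and seven must be absent from its term linear in the number of flavours. We have not compared this prediction with their coefficients, which provide a direct test of it.

\end{document}
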